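\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Prob}{\operatorname{Prob}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\title{Norm Localisation by Comparison of Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Brodzki, Niblo, \v{S}pakula, Willett and Wright that relates property A, uniform local amenability, metric sparsification, operator norm localisation and coarse embeddability. The same argument yields Sako's converse, that operator norm localisation implies property A.

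The main tool is a comparison principle for pairs of measures. Applied to the mass distributions of a vector and of its image under an operator, it localises the operator norm in one step.
\end{abstract}

\section{Introduction}

The norm of a finite propagation operator on a metric space is much easier to estimate if it suffices to test vectors with uniformly bounded supports. Spaces where this works are said to have the operator norm localisation property ($ONL$), a notion due to Chen--Tessera--Wang--Yu \cite{CTWY}.

Brodzki--Niblo--\v{S}pakula--Willett--Wright \cite{BNSWW} showed that Yu's property A implies $ONL$ for spaces of bounded geometry. In full, their result is
\begin{equation}\label{old}
A\Rightarrow ULA_\mu\Leftrightarrow MSP\Rightarrow ONL\Rightarrow ULA,
\qquad ULA_\mu\Rightarrow CE.
\end{equation}
Here $ULA$ and $ULA_\mu$ are their two forms of uniform local amenability, $MSP$ is the metric sparsification property, and $CE$ is coarse embeddability into Hilbert space. Sako \cite{Sako} proved that $A$ and $ONL$ are equivalent. The purpose of this note is to give a simpler proof of these results, which together read as follows.

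\begin{theorem}\label{main}
For a metric space of bounded geometry, the properties $A$, $ULA_\mu$, $MSP$ and $ONL$ are equivalent, and they imply $ULA$ and $CE$. When they hold, any $c\in(0,1)$ can serve as the constant in $MSP$ and in $ONL$.
\end{theorem}

We prove the implications in the following diagram.
\begin{equation}\label{diag}
\xymatrix{
 & A \ar@{=>}[dl]_{1} \ar@{=>}[r]^{6} & CE & \\
ONL \ar@{=>}[rr]^{2} & & ULA_\mu \ar@{=>}[ul]_{5} \ar@{=>}[dl]^{3} \ar@{=>}[r]^{7} & ULA \\
 & MSP \ar@{=>}[ul]^{4} & & }
\end{equation}
\begin{enumerate}
\item Theorem \ref{aonl}.
\item Theorem \ref{onlula}.
\item Proposition \ref{ulamsp}. This is the greedy argument of \cite[Theorem 3.8]{BNSWW}.
\item Proposition \ref{msponl}, a shortened form of \cite[Proposition 4.1]{CTWY}.
\item Proposition \ref{ulaa}. This adapts the separation argument of \cite[Lemma 4.1]{Elek}, credited there to Cs\'oka; see also \cite[Section 2]{ET}.
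\item Proposition \ref{ace}. This is Yu's embedding \cite{Yu}.
\item Immediate from Definition \ref{uladef}.
\end{enumerate}

The savings come from the first two arrows. In \cite{BNSWW}, the route from $A$ to $ONL$ passes through uniform property A for subspaces, two formulations of $ULA_\mu$, and $MSP$, and ends with a result of \cite{CTWY}. The most direct earlier proof we know is Sako's. It reduces to scalar coefficients, passes to an $l^2$ form of property A, and estimates a Schur multiplier which factors through completely positive maps. Our proof uses just one fact about an operator $T$ of propagation at most $R$: the values of $Tv$ on a set depend only on the values of $v$ on the $R$-neighbourhood of that set. We integrate the resulting inequality over the level sets of the functions provided by property A.

The second arrow replaces the implication $ONL\Rightarrow ULA$, proved in \cite[Theorem 3.12]{BNSWW} with a graph Laplacian. We use a weighted random walk instead, and the formula for the variance of one step leads straight to the stronger conclusion $ULA_\mu$. The walk is borrowed from the work of Li--\v{S}pakula--Zhang on measured expanders \cite{LSZ}, where the measures have bounded ratio along edges; we need no such restriction. Closing the cycle at $ULA_\mu$ lets us dispense with Ostrovskii's theorem \cite{Ost}, the separate improvement of the constant in $MSP$, and the polynomial approximation of square roots, all of which enter the original proof of \eqref{old}. It also avoids the perturbation theorem for completely bounded maps behind Sako's converse. The only outside tools we need are separation of convex sets in $\R^n$ and compactness of products.

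Elek \cite{Elek} later showed that $ULA$ also implies $A$, and Elek--Tim\'ar \cite{ET} gave a self-contained proof for graphs. Together with \cite{BNSWW}, this provides another geometric route from $ONL$ to $A$, in which one passes from counting measures to general measures by sorting weights into scales. Our second arrow bypasses that step. Elek's theorem is not part of \eqref{old}, and we neither use nor reprove it.

\begin{remark*}
A uniform bound on the cardinality of balls is used only in arrows 1 and 2. In Section \ref{comsec} we check that the parts of \eqref{old} which are noted in \cite{BNSWW} to hold without bounded geometry can still be obtained without it.
\end{remark*}

\subsection*{Outline of the paper}

Section \ref{compsec} contains the comparison principle, and Section \ref{impsec} proves the implications in \eqref{diag}. Section \ref{comsec}, which is not needed for Theorem \ref{main}, comments on variants of the definitions and hypotheses.

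\subsection*{Notation and conventions}

Throughout, $X$ is a non-empty metric space with closed balls $B(x;R)$. We assume \emph{bounded geometry}, meaning that $n_R:=\sup_x|B(x;R)|$ is finite for each $R$. In particular $X$ is countable, and a measure $\mu$ is given by its point masses $\mu(x)\in[0,\infty)$. For $E\subseteq X$ and $f:X\to[0,\infty)$ put
$$
N_R(E):=\bigcup_{x\in E}B(x;R),\qquad \partial_RE:=N_R(E)\setminus E,\qquad M_Rf(x):=\max_{y\in B(x;R)}f(y).
$$
The characteristic function of $E$ is $\chi_E$. A function is \emph{$S$-localised} if its support has diameter at most $S$.

\section{Comparison of measures}\label{compsec}

We consider pairs of measures $\alpha,\beta$ on $X$ such that
\begin{equation}\label{local}
\alpha(E)\leq\beta(N_R(E))\quad\text{whenever }\diam(E)\leq S.
\end{equation}
The first observation is that this inequality passes from sets to functions. The proof is the classical level set trick from the theory of amenable groups (compare \cite[Lemma 2.3]{BNSWW}).

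\begin{lemma}\label{level}
If \eqref{local} holds and $f\geq0$ is $S$-localised, then $\int f\,d\alpha\leq\int M_Rf\,d\beta$.
\end{lemma}

\begin{proof}
For $t>0$ the set $\{f>t\}$ has diameter at most $S$, and its $R$-neighbourhood is $\{M_Rf>t\}$. Apply \eqref{local} to it and integrate over $t$.
\end{proof}

As in \cite{BNSWW}, we work with the Higson--Roe form \cite{HR} of property A.

\begin{definition}\label{adef}
$X$ has \emph{property A} if, given $R,\epsilon>0$, one can find $S>0$ and probability measures $\xi_x$ on $B(x;S)$, for $x\in X$, such that $\|\xi_x-\xi_y\|_1<\epsilon$ whenever $d(x,y)\leq R$.
\end{definition}

Property A turns the local comparison \eqref{local} into a global one. The level sets implicit in the proof form a weighted analogue of the covers used by Cencelj--Dydak--Vavpeti\v{c} \cite{CDV} to characterise property A.

\begin{proposition}\label{comp}
Suppose $X$ has property A. For all $R,\epsilon>0$ there is $S>0$ such that every pair of measures satisfying \eqref{local} also satisfies $\alpha(X)\leq(1+\epsilon)\beta(X)$.
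\end{proposition}

\begin{proof}
Take $(\xi_x)$ for the parameters $R$ and $\epsilon/n_R$, and choose $S$ so that each $\xi_x$ is supported in $B(x;S/2)$. The functions $f_z(x):=\xi_x(z)$, for $z\in X$, are $S$-localised and sum to $1$, while
$$
\sum_zM_Rf_z(x)\leq\sum_z\Big(\xi_x(z)+\sum_{y\in B(x;R)}|\xi_y(z)-\xi_x(z)|\Big)\leq1+\epsilon.
$$
Apply Lemma \ref{level} to each $f_z$ and sum over $z$.
\end{proof}

\section{Implications between the properties}\label{impsec}

We now go through diagram \eqref{diag}, recalling each property when it is first needed.

\subsection*{Operator norm localisation}

Let $\mu$ be a probability measure on $X$ and $\mathcal H$ a non-zero separable Hilbert space. Write $l^2(X,\mu,\mathcal H)$ for the Hilbert space of functions $v:X\to\mathcal H$, vanishing off $\supp(\mu)$, for which $\|v\|_\mu^2:=\sum_x\mu(x)\|v(x)\|^2$ is finite. A bounded operator $T$ on this space has \emph{propagation at most $R$} if its matrix entries $T_{x,y}$ vanish for $d(x,y)>R$. In that case $\chi_ET=\chi_ET\chi_{N_R(E)}$ for every $E\subseteq X$.

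\begin{definition}
$X$ has $ONL$, with constant $c\in(0,1)$, if to each $R>0$ there corresponds $S>0$ with the following property: for all $\mu$ and $\mathcal H$ as above and all $T$ of propagation at most $R$, some $S$-localised unit vector $v$ satisfies $\|Tv\|_\mu\geq c\|T\|$.
\end{definition}

Let $\|T\|_S$ be the supremum of $\|Tv\|_\mu$ over $S$-localised unit vectors. To obtain $ONL$ with constant $c$, it is enough to prove $\|T\|_S\geq c'\|T\|$ with $c'>c$.

\begin{theorem}\label{aonl}
Property A implies $ONL$ with any constant $c\in(0,1)$.
\end{theorem}

\begin{proof}
Let $T$ have propagation at most $R$, let $v$ be any vector, and let $S>0$. If $\diam(E)\leq S$ then $\diam(N_R(E))\leq S+2R$, so
$$
\|\chi_ETv\|_\mu=\|\chi_ET\chi_{N_R(E)}v\|_\mu\leq\|T\|_{S+2R}\,\|\chi_{N_R(E)}v\|_\mu.
$$
In other words, \eqref{local} holds for the measures
\begin{equation}\label{pair}
\alpha(E):=\|\chi_ETv\|_\mu^2,\qquad\beta(E):=\|T\|_{S+2R}^2\,\|\chi_Ev\|_\mu^2.
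\end{equation}
Given $\epsilon>0$, take $S$ from Proposition \ref{comp}. Then $\|Tv\|_\mu^2\leq(1+\epsilon)\|T\|_{S+2R}^2\|v\|_\mu^2$ for all $v$, and hence $\|T\|_{S+2R}\geq(1+\epsilon)^{-1/2}\|T\|$.
\end{proof}

\subsection*{Uniform local amenability}

\begin{definition}\label{uladef}
$X$ has $ULA_\mu$ if, given $R,\epsilon>0$, there is $S>0$ such that every probability measure $\mu$ on $X$ admits a set $E$ of diameter at most $S$ with $\mu(\partial_RE)<\epsilon\mu(E)$, or equivalently
$$
\mu(N_R(E))<(1+\epsilon)\mu(E).
$$
Property $ULA$ asks for the same thing, but only when $\mu$ is the uniform measure on a non-empty finite set.
\end{definition}

\begin{theorem}\label{onlula}
$ONL$, with any constant, implies $ULA_\mu$.
\end{theorem}

\begin{proof}
Let $c$ be the constant and fix $R,\epsilon>0$. Choose a positive integer $k$ so large that $\delta:=1-c^{2/k}$ satisfies
\begin{equation}\label{delta}
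1-\sqrt{8n_R\delta}>(1+\epsilon)^{-1/2}.
\end{equation}
Let $S_0$ be given by $ONL$ for propagation $kR$, and put $S:=S_0+2kR$.

Given a probability measure $\mu$, set $w(x,y):=\mu(x)+\mu(y)$ if $d(x,y)\leq R$, and $w(x,y):=0$ otherwise. The measure $\nu(x):=\sum_yw(x,y)$ has $0<\nu(X)\leq2n_R$. For $f\in l^2(X,\nu,\C)$ and $x\in\supp(\nu)$ define
$$
Pf(x):=\frac1{\nu(x)}\sum_yw(x,y)f(y),
$$
and let $Pf$ vanish elsewhere. Expanding the square for each fixed $x$, and then using the symmetry of $w$, gives the variance formula
\begin{equation}\label{variance}
\|Pf\|_\nu^2+\sum_{x,y}w(x,y)|f(y)-Pf(x)|^2=\|f\|_\nu^2.
\end{equation}
Thus $P$ is a contraction. It fixes $\chi_{\supp(\nu)}$, so $\|P^k\|=1$.

The operator $P^k$ has propagation at most $kR$, and normalising $\nu$ does not affect ratios of norms. So $ONL$ provides an $S_0$-localised $f_0\neq0$ with $\|P^kf_0\|_\nu\geq c\|f_0\|_\nu$. One of the $k$ ratios $\|P^{j+1}f_0\|_\nu/\|P^jf_0\|_\nu$, for $0\leq j<k$, is then at least $c^{1/k}$. (This use of powers comes from \cite[Proposition 2.4]{CTWY}; see also \cite[Section 3]{Sako}.) The corresponding $f:=P^jf_0$ is non-zero and $S$-localised, and the sum in \eqref{variance} is at most $\delta\|f\|_\nu^2$.

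Put $g:=M_R|f|$. If $d(x,y)\leq R$ then $|f(y)|$ is at most both $g(x)$ and $g(y)$, so
$$
0<\|f\|_\nu^2=\sum_{d(x,y)\leq R}\big(\mu(x)+\mu(y)\big)|f(y)|^2\leq2n_R\|g\|_\mu^2.
$$
Moreover, $0\leq g(x)-|f(x)|\leq2\max_{y\in B(x;R)}|f(y)-Pf(x)|$, and $w(x,y)\geq\mu(x)$ for $y\in B(x;R)$. Therefore
$$
\big\|g-|f|\big\|_\mu^2\leq4\sum_{x,y}w(x,y)|f(y)-Pf(x)|^2\leq4\delta\|f\|_\nu^2\leq8n_R\delta\|g\|_\mu^2.
$$
The triangle inequality and \eqref{delta} now give $(1+\epsilon)\|f\|_\mu^2>\|g\|_\mu^2$. As $g^2=M_R(|f|^2)$, the conclusion of Lemma \ref{level} fails for the function $|f|^2$ and the measures $\alpha=(1+\epsilon)\mu$, $\beta=\mu$. Hence some $E$ of diameter at most $S$ violates \eqref{local}, and this is the set required.
\end{proof}

\subsection*{Metric sparsification}

\begin{definition}
$X$ has $MSP$, with constant $c\in(0,1)$, if to each $R>0$ there corresponds $S>0$ with the following property: for every probability measure $\mu$ there are sets $\Omega_i$, of diameter at most $S$ and at pairwise distance greater than $R$, such that $\sum_i\mu(\Omega_i)\geq c$.
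\end{definition}

\begin{proposition}\label{ulamsp}
$ULA_\mu$ implies $MSP$ with any constant $c\in(0,1)$.
\end{proposition}

\begin{proof}
Choose $\epsilon>0$ with $c(1+\epsilon)<1$, and let $S$ be given by $ULA_\mu$ for $R,\epsilon$. Given $\mu$, start from a finite set $F_1$ with $\mu(F_1)\geq c(1+\epsilon)$. As long as $\mu(F_i)>0$, apply $ULA_\mu$ to the normalised restriction of $\mu$ to $F_i$, and intersect the resulting set with $F_i$. This gives a non-empty $\Omega_i\subseteq F_i$ of diameter at most $S$ such that $F_{i+1}:=F_i\setminus N_R(\Omega_i)$ satisfies
$$
\mu(F_i)-\mu(F_{i+1})<(1+\epsilon)\mu(\Omega_i).
$$
After finitely many steps we reach a null set. The $\Omega_i$ are more than $R$ apart, and adding the inequalities gives $\sum_i\mu(\Omega_i)\geq c$.
\end{proof}

\begin{proposition}\label{msponl}
$MSP$, with any constant, implies $ONL$.
\end{proposition}

\begin{proof}
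Let $c$ be the constant and let $S$ be given by $MSP$ for $2R$. For $T$ of propagation at most $R$ and $v$ with $Tv\neq0$, take $\alpha,\beta$ as in \eqref{pair}, and apply $MSP$ to $\alpha/\alpha(X)$. The sets $N_R(\Omega_i)$ are disjoint, so \eqref{local} gives
$$
c\,\alpha(X)\leq\sum_i\alpha(\Omega_i)\leq\sum_i\beta(N_R(\Omega_i))\leq\beta(X).
$$
Thus $\|T\|_{S+2R}\geq\sqrt c\,\|T\|$.
\end{proof}

\subsection*{Property A and coarse embeddings}

\begin{proposition}\label{ulaa}
$ULA_\mu$ implies property A.
\end{proposition}

\begin{proof}
Fix $R,\epsilon>0$ and choose $c\in(0,1)$ with $\eta:=2(1-c)<\epsilon$. Let $S$ be given by Proposition \ref{ulamsp} for $c$ and $2R$. Consider the compact convex set $K:=\prod_{x\in X}\Prob(B(x;S+R))$, where $\Prob$ denotes the simplex of probability measures, and the continuous convex functions
$$
V_x:K\to[0,2],\qquad V_x(\xi):=\max_{y\in B(x;R)}\|\xi_x-\xi_y\|_1.
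$$
We want $\xi\in K$ with $V_x(\xi)\leq\eta$ for all $x$. By compactness, it suffices to achieve this for all $x$ in a given finite set $F$.

If that is impossible, then $(\eta,\dots,\eta)$ lies outside the closed convex set
$$
C:=\{u\in\R^F\mid\text{some }\xi\in K\text{ has }V_x(\xi)\leq u_x\text{ for all }x\in F\}.
$$
So there is a non-zero $\mu\in\R^F$ with $\sum_x\mu(x)u_x>\eta\sum_x\mu(x)$ for all $u\in C$. Since $C$ is stable under increasing coordinates, $\mu\geq0$, and we may take $\mu$ to be a probability measure. Thus $\sum_x\mu(x)V_x(\xi)>\eta$ for every $\xi\in K$.

Now take non-empty sets $\Omega_i$ for $\mu$ as in $MSP$, and points $z_i\in\Omega_i$. The sets $N_R(\Omega_i)$ are disjoint, so we can define $\xi\in K$ by letting $\xi_y$ be the point mass at $z_i$ if $y\in N_R(\Omega_i)$, and the point mass at $y$ for all other $y$. Then $V_x(\xi)=0$ for $x\in\bigcup_i\Omega_i$. Hence $\sum_x\mu(x)V_x(\xi)\leq2(1-c)=\eta$, a contradiction.
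\end{proof}

\begin{definition}
$X$ has $CE$ if there are a map $\Phi$ from $X$ to a Hilbert space and non-decreasing functions $\rho_\pm:[0,\infty)\to[0,\infty)$, tending to infinity, with $\rho_-(d(x,y))\leq\|\Phi(x)-\Phi(y)\|\leq\rho_+(d(x,y))$ for all $x,y$.
\end{definition}

\begin{proposition}\label{ace}
Property A implies $CE$.
\end{proposition}

\begin{proof}
For $m\geq1$ take $(\xi^m_x)$ and $S_m\geq m$ as in Definition \ref{adef}, with $R=m$ and $\epsilon=2^{-m}$. The number $\|\sqrt{\xi^m_x}-\sqrt{\xi^m_y}\|_2^2$ is at most $\|\xi^m_x-\xi^m_y\|_1$. So it is always at most $2$, and it is at most $2^{-m}$ if $m\geq d(x,y)$. It equals $2$ if $2S_m<d(x,y)$. Fixing $o\in X$, it follows that $\Phi(x):=(\sqrt{\xi^m_x}-\sqrt{\xi^m_o})_m$ lies in $\bigoplus_ml^2(X)$, and that
$$
2\,|\{m\mid2S_m<d(x,y)\}|\leq\|\Phi(x)-\Phi(y)\|^2\leq2d(x,y)+1.
$$
The left-hand side tends to infinity with $d(x,y)$.
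\end{proof}

This establishes diagram \eqref{diag}, and with it Theorem \ref{main} and all of \eqref{old}.

\section{Comments on the definitions and hypotheses}\label{comsec}

\begin{remark}
In \cite{BNSWW}, $ULA_\mu$ and $ULA$ have a second formulation, which asks for an $S$-localised function $\phi$ with
$$
\sum_x\mu(x)\sum_{y\in B(x;R)\cap\supp(\mu)}|\phi(x)-\phi(y)|<\epsilon\int|\phi|\,d\mu.
$$
It agrees with Definition \ref{uladef}. Given such a $\phi$, the function $f=|\phi|\chi_{\supp(\mu)}$ satisfies $\int M_Rf\,d\mu<(1+\epsilon)\int f\,d\mu$, so Lemma \ref{level} produces a suitable set. Conversely, if $\mu(\partial_{2R}E)<(\epsilon/n_R)\mu(E)$ then $\phi=\chi_{N_R(E)}$ works, because the inner sum is at most $n_R$ and vanishes unless $x\in\partial_{2R}E$.
\end{remark}

\begin{remark}
Drop the bounded geometry assumption, keeping measures atomic. Arrows 3, 4 and 7 are unchanged. The implication $MSP\Rightarrow ULA_\mu$ can be seen directly by growing neighbourhoods. Choose $k$ with $(1+\epsilon)^k>1/c$ and apply $MSP$ with separation $2kR$. The sets $N_{kR}(\Omega_i)$ are disjoint, so some $\Omega_i$ of positive measure has $\mu(N_{kR}(\Omega_i))\leq\mu(\Omega_i)/c$. One of the sets $E=N_{jR}(\Omega_i)$, for $0\leq j<k$, then has $\mu(N_R(E))<(1+\epsilon)\mu(E)$.

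Our proof of $ULA_\mu\Rightarrow CE$ uses only that balls are finite. If they are not, apply it to the finite subsets of $X$ containing $o$. These inherit $ULA_\mu$ with the same values of $S$, so they embed with common functions $\rho_\pm$, and an ultraproduct of the embeddings embeds $X$.
\end{remark}

\end{document}
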